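\documentclass{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{algorithm,algpseudocode}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Simple Linear-Time Algorithm for 1-Center Clustering with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \emph{1-center clustering with outliers}, an unknown ball of radius $r$ contains an $\alpha$ fraction of $n$ given points, and we must find a ball of radius $O_\alpha(r)$ that does the same. Narayanan (2018) solved this deterministically in any normed vector space whose operations cost $O(d)$. His algorithms take $O_\alpha(nd)$ time for $\alpha>\frac12$, and $O_{\alpha,k}(nd\log^{(k)}n)$ time for all $\alpha>0$, where $\log^{(k)}$ is the $k$th iterated logarithm.

We give a one-page proof of a stronger theorem: $O_\alpha(nd)$ time suffices for every $\alpha>0$, with an approximation constant polynomial in $1/\alpha$. The algorithm has no recursion. It repeatedly moves a center to the centroid of the nearby points in a doubling window of the input. We also recover Narayanan's constant for $\alpha>\frac12$, and give short proofs of his matching bounds for general metric spaces.
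\end{abstract}

\section{Introduction}

Suppose we are given points $a_1,\dots,a_n$, a radius $r$, and a fraction $0<\alpha<1$, with the promise that some ball of radius $r$ contains at least $\alpha n$ of the points. The other points may be anywhere. The \emph{1-center clustering with outliers} problem, with approximation constant $C$, asks for a ball of radius $Cr$ containing at least $\alpha n$ points.

Any input point in the promised ball is a valid center for $C=2$. So random sampling solves the problem in expected linear time, and trying every point solves it in quadratic time. Narayanan \cite{N} asked how fast a \emph{deterministic} algorithm can be. His main theorem for normed vector spaces \cite[Theorem 7]{N} gives a constant approximation for every fixed $\alpha$ in $O_{\alpha,k}(nd\log^{(k)}n)$ time, for any $k$. He obtained linear time only for $\alpha>\frac12$. The purpose of this paper is to give a simpler proof of that theorem, which also removes the iterated logarithm.

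\subsection{Main results}

Table~\ref{table} lists what we prove. The main result is Theorem~\ref{main}, whose entire proof is in Section~\ref{SecNormed}. A short refinement then gives the sharper constant known for $\alpha>\frac12$. The two metric results are independent of the normed ones. All the algorithms also handle weighted points. We do not revisit the coordinatewise median for $\ell_p$ norms \cite[Theorem 1]{N}, whose proof is already short.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Space & Fraction & Runtime & Approximation & Here & In \cite{N}\\
\hline\hline
Normed & $\alpha>0$ & $O(nd\,\alpha^{-1}\log(2/\alpha))$ & $O(\alpha^{-10})$ & Thm.~\ref{main} & Thm.~7 (slower)\\ \hline
Normed & $\alpha>\frac12$ & $O(nd/(2\alpha-1))$ & $4\alpha/(2\alpha-1)$ & Thm.~\ref{majority} & Thm.~2\\ \hline
Metric & $\alpha>0$ & $O_{\alpha,C}(n^{1+1/C})$ & $2C$ & Thm.~\ref{upper} & Thm.~8\\ \hline
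Metric & $\alpha>0$ & $\Omega_{\alpha,C}(n^{1+1/(C-1)})$ & less than $2C$ & Thm.~\ref{lower} & Thm.~11\\ \hline
\end{tabular}
\caption{Summary of results. Statement numbers for \cite{N} refer to its June 2018 arXiv version.}
\label{table}
\end{table}

\subsection{Motivation and Relation to Previous Work}

The problem is a basic robust estimation task. It arises, for instance, when one must pick a good answer from repeated runs of a vector-valued randomized algorithm; see \cite{N} for an application to matrix multiplication.

The closest earlier work is \cite{N}, and we know of no later simplification. The proof there has four layers:
\begin{enumerate}
\item A recursive pairing algorithm handles $\alpha>\frac12$ (Theorem 2).
\item This is called inside a divide-and-conquer algorithm, which is itself inside an induction on $\lfloor\alpha^{-1}\rfloor$. The result is $nd\operatorname{polylog}n$ time (Lemmas 4 and 5).
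\item A second induction on $\lfloor\alpha^{-1}\rfloor$ turns one solution into a list of solutions (Lemma 3).
\item A bucketing reduction is iterated to reach $\log^{(k)}n$ (Lemma 6).
\end{enumerate}
We replace all four by one double loop and a counting argument.

We keep two ideas from \cite{N}. One is to enlarge the promised ball until the annulus around it is sparse. The other is that a bounded set consisting mostly of inliers has its centroid near the ball. Moving a center to the centroid of its neighbors is the mean shift step of Fukunaga and Hostetler \cite{FH}. Discarding a candidate once it has become too rare is familiar from heavy hitters algorithms, such as Misra--Gries \cite{MG} and especially lossy counting \cite{MM}. Our choice of disjoint half-windows is a Vitali-type covering argument. What we believe is new is the combination of centroids, doubling windows and deletion, together with its analysis.

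For metric spaces, we use the block decomposition and greedy removal of \cite{N}, arranged so that only one induction is needed. The lower bound in \cite{N} quotes the properties of an adversary of Chang \cite{Chang}. We use Chang's adversary as well, and contribute only a short, complete verification.

\subsection{Notation}

We write $B(x,R)$ for the closed ball of radius $R$ around $x$. Input points are identified with their indices in $[n]$, so they are counted with multiplicity and ordered from left to right. In the \emph{weighted} problem, $a_i$ has weight $w_i\ge0$, the total weight is $w>0$, and ``$\alpha n$ points'' becomes ``weight $\alpha w$'' in both the promise and the goal.

The model is that of \cite{N}. Operations on real numbers take $O(1)$ time. In a normed space, $r$ is given, and distances, vector sums and scalar multiples take $O(d)$ time. In a metric space, a distance query takes $O(1)$ time. Subscripts on $O$ and $\Omega$ indicate what the hidden constants depend on.

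\subsection{Proof Ideas}

Start with a center at the leftmost remaining point, and look at windows of the input of lengths $1,2,4,\dots$ beginning there. As long as a $\beta$ fraction of the window is near the center, move the center to the centroid of those points and double the window. When the test fails, delete the last set that was averaged and start again. The work done is proportional to the number of points deleted, so the total time is linear. We output the centers whose windows grew longer than $n$.

To see why this finds the promised ball, consider how its points, the inliers, get deleted. A deleted set containing an inlier consists only of inliers and points of the surrounding annulus. The annulus is sparse, so many inliers must be deleted in sets with few annulus points. The centroid of such a set is near \emph{all} the inliers, and the test can then fail only on a window in which inliers are rare. Such windows cannot account for enough inliers unless one of them is longer than $n$.

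\section{Normed Vector Space Algorithms: $\alpha>0$}\label{SecNormed}

The following procedure takes a radius $R$ and a threshold $0<\beta\le1$. Every index in $[n]$ is \emph{live} until it is deleted. A window may extend past $n$, but indices beyond $n$ are never live.

\begin{algorithm}[h]
\caption{$\textsc{Sweep}(R,\beta)$}
\begin{algorithmic}[1]
\While{some index is live} \Comment{each iteration is a \emph{round}}
  \State $s\gets$ the smallest live index;\quad $c\gets a_s$;\quad $m\gets1$
  \While{$X=\{\text{live } i\in[s,s+m):\|a_i-c\|\le4R\}$ has size at least $\beta m$}
    \State $D\gets X$;\quad $c\gets\frac1{|D|}\sum_{i\in D}a_i$;\quad $m\gets2m$
  \EndWhile
  \State delete $D$, and output $c$ if $m>n$
\EndWhile
\end{algorithmic}
\end{algorithm}

The test in line 3 succeeds for $m=1$ and fails once $\beta m>n$, so each round ends and deletes something. From now on $m$, $c$ and $D$ denote their values at the end of a round, and $W=[s,s+m)$ is the round's \emph{window}. The last successful test and the failed test tell us, respectively:
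\begin{itemize}
\item[(a)] $D$ lies in the left half of $W$, has size at least $\beta m/2$, has diameter at most $8R$, and has centroid $c$.
\item[(b)] Fewer than $\beta m$ of the points of $W$ that were live at the start of the round lie in $B(c,4R)$.
\end{itemize}

\begin{lemma}\label{time}
$\textsc{Sweep}(R,\beta)$ takes $O(nd/\beta)$ time and outputs at most $2/\beta$ points.
\end{lemma}

\begin{proof}
The deleted sets are disjoint, so by (a) the sum of $m$ over all rounds is at most $2n/\beta$. A round scans windows of lengths $1,2,4,\dots,m$, which takes $O(md)$ time, and it produces an output only if $m>n$. Since $s$ never moves left, maintaining it takes $O(n)$ time in total.
\end{proof}

\begin{lemma}\label{correct}
Suppose $B(q,R)$ contains $g\ge16\beta n$ points and $B(q,9R)$ contains at most $\frac54g$ points. Then $\textsc{Sweep}(R,\beta)$ outputs a point within $3R$ of $q$.
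\end{lemma}

\begin{proof}
Call the points in $B(q,R)$ \emph{inliers}, and the other points in $B(q,9R)$ \emph{strays}. If a round deletes an inlier, then its set $D$ contains only inliers and strays, since $D$ has diameter at most $8R$. Call such a round \emph{clean} if at most a quarter of $D$ is strays. Every other round deletes at most three inliers per stray, and there are at most $g/4$ strays. All $g$ inliers are eventually deleted, so
\begin{equation}\label{many}
\text{clean rounds delete at least } g/4\ge4\beta n \text{ inliers.}
\end{equation}
In a clean round, the triangle inequality gives
\[
\|c-q\|\le\frac1{|D|}\sum_{i\in D}\|a_i-q\|\le\frac34\cdot R+\frac14\cdot9R=3R.
\]
It therefore suffices to show that some clean round has $m>n$. Suppose not, so that the windows of all clean rounds lie in $[1,2n]$.

Mark the first clean round. After marking a round with window $W$, mark the first later clean round that deletes an inlier to the right of $W$, and continue for as long as there is one. By (a), that inlier is in the left half of the new window, so the right half of the new window is entirely to the right of $W$. Thus the right halves of the marked windows are disjoint, and the marked windows have total length at most $4n$.

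Now fix a marked round, with window $W$ of length $m$. Consider the inliers deleted by clean rounds from this round up to, but excluding, the next marked round (or up to the end, if there is none). They were all live at the start of the fixed round, so none is to the left of $W$. By the marking rule, none is to the right of $W$. They all lie in $B(q,R)\subseteq B(c,4R)$, so by (b) there are fewer than $\beta m$ of them. Summing over the marked rounds, clean rounds delete fewer than $4\beta n$ inliers, contradicting \eqref{many}.
\end{proof}

It remains to find a radius at which Lemma~\ref{correct} applies.

\begin{theorem}\label{main}
In any normed vector space and for any $0<\alpha<1$, 1-center clustering with outliers can be solved deterministically in $O(nd\,\alpha^{-1}\log(2/\alpha))$ time. The approximation constant is $4\alpha^{-10}$ for the unweighted problem and $4(2/\alpha)^{10}$ for the weighted problem.
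\end{theorem}

\begin{proof}
Let $J=\lfloor\log_{5/4}\alpha^{-1}\rfloor$, and run $\textsc{Sweep}(9^jr,\alpha/16)$ on the full input for each $j=0,\dots,J$. For each output $c$, count the points in $B(c,4\alpha^{-10}r)$, and return a ball that has at least $\alpha n$. The running time follows from Lemma~\ref{time}.

To see that such a ball is found, let $B(q,r)$ be the promised ball, and let $g_j\ge\alpha n$ be the number of points in $B(q,9^jr)$. Some $j\le J$ has $g_{j+1}\le\frac54g_j$, since otherwise $g_{J+1}>(5/4)^{J+1}\alpha n>n$. For this $j$, Lemma~\ref{correct} gives an output $c$ with $\|c-q\|\le3\cdot9^jr$. Since $9<(5/4)^{10}$, we have $9^j\le\alpha^{-10}$, so $B(c,4\alpha^{-10}r)$ contains $B(q,r)$.

For the weighted problem, replace each $a_i$ by $\lceil nw_i/w\rceil$ unweighted copies. There are at most $2n$ copies, and at least $\alpha n$ of them lie in $B(q,r)$. Applied to the copies with fraction $\alpha/2$, the sweeps above produce a $c$ with $B(q,r)\subseteq B(c,4(2/\alpha)^{10}r)$. We test the outputs using the original weights.
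\end{proof}

\section{Normed Vector Space Algorithms: $\alpha>1/2$}

When the promised ball holds a majority of the weight, we can improve the constant by taking a few more centroids. This refinement is the last step of the proof of \cite[Theorem 2]{N}.

\begin{theorem}\label{majority}
In any normed vector space and for any $\frac12<\alpha<1$, the weighted problem can be solved deterministically in $O(nd/(2\alpha-1))$ time with approximation constant $\frac{4\alpha}{2\alpha-1}$.
\end{theorem}

\begin{proof}
Let $\gamma=2\alpha-1$, and let $B(q,r)$ be the promised ball. In $O(nd)$ time, Theorem~\ref{main} finds a ball of radius at most $4^{11}r$ with weight at least $\alpha w$. This ball meets $B(q,r)$, so its center $p$ satisfies $\|p-q\|\le t_0r$ for $t_0=4^{11}+1$.

Whenever we know that $\|p-q\|\le tr$, we replace $p$ by the weighted centroid of the points in $B(p,(t+1)r)$. These points are all within $(2t+1)r$ of $q$, and at least an $\alpha$ fraction of their weight is within $r$ of $q$. So we may replace $t$ by
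\[
\alpha+(1-\alpha)(2t+1)=1+(1-\gamma)t.
\]
This multiplies $t-1/\gamma$ by $1-\gamma$. After $\lceil\gamma^{-1}\ln t_0\rceil$ steps, each taking $O(nd)$ time, we have $t\le1+1/\gamma$. Then $B(q,r)\subseteq B(p,(2+1/\gamma)r)$, and $2+1/\gamma<\frac{4\alpha}{2\alpha-1}$.
\end{proof}

\section{Metric Space Upper Bounds}

Here $r$ need not be known. We use linear-time weighted selection, a standard consequence of \cite{BFPRT}: given $n$ numbers with nonnegative weights and a positive threshold at most their total weight, one can find in $O(n)$ time the least $s$ such that the numbers not exceeding $s$ have total weight at least the threshold.

\begin{theorem}\label{upper}
Let $L=\lfloor\alpha^{-1}\rfloor$, let $C$ be a positive integer, and suppose we have $n=m^C$ weighted points in a metric space. In $O((L+(C-1)L^2)\,n^{1+1/C})$ time we can list at most $L$ balls, each of weight at least $\alpha w$, with the following property. For every $r$, every ball of radius $r$ and weight at least $\alpha w$ shares an input point with a listed ball of radius at most $2Cr$.
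\end{theorem}

\begin{proof}
For $j=0,\dots,C$, we construct such a list, with $2j$ in place of $2C$, for any block of $m^j$ points with total weight $v>0$. For $j=0$, list the ball of radius $0$ around the single point.

For $j\ge1$, split the block into $m$ equal sub-blocks. Let $Z$ be the set of all centers listed for the sub-blocks of positive weight. Initially every point of the block is uncovered. While the uncovered weight is at least $\alpha v$, list a smallest ball that is centered in $Z$ and contains at least $\alpha v$ uncovered weight, and cover its points. This happens at most $L$ times.

Let $B$ have radius $r$ and contain weight at least $\alpha v$. Then $B$ contains at least an $\alpha$ fraction of some sub-block of positive weight. By induction, some $p\in Z$ is within $2(j-1)r$ of a point of $B$, so $B\subseteq B(p,2jr)$. As long as no point of $B$ is covered, the loop therefore continues and chooses a radius of at most $2jr$. The loop ends, so one of these balls covers a point of $B$.

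By weighted selection, each choice takes $O(|Z|m^j)$ time. Summed over all blocks of size $m^j$, this is $O(Lmn)$ for $j=1$, where $|Z|\le m$, and $O(L^2mn)$ for each $j\ge2$, where $|Z|\le Lm$.
\end{proof}

For general $n$, pad the input with points of weight $0$. The smallest listed ball is then a $2C$-approximation, found in $O_{\alpha,C}(n^{1+1/C})$ time.

\section{Metric Space Lower Bounds}

The last theorem shows that the exponent above is optimal. As in \cite{N}, the algorithm must return one of the $n$ points as its center.

\begin{theorem}\label{lower}
For every $0<\alpha<1$ and integer $C\ge2$ there is an $\epsilon>0$ such that, for all large $n$, no deterministic algorithm making at most $\epsilon n^{1+1/(C-1)}$ distance queries has an approximation constant less than $2C$.
\end{theorem}

\begin{proof}
Let $\delta=\min(\alpha,1-\alpha)/5$, $\epsilon=\delta^2/4$ and $\Delta=\lfloor\delta n^{1/(C-1)}\rfloor$, so that $\Delta^{C-1}\le\delta n$. We may assume that queries are distinct pairs of distinct points. By adding at most $n$ queries, we may also assume that the returned point $z$ is queried against every other point. For large $n$, there are fewer than $\delta n\Delta/2$ queries in total.

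\emph{The adversary of \cite{Chang}.} Reserve a set $S$ of $\lceil\delta n\rceil$ points, and let $V$ be the rest. Maintain a graph $G$ on $V$, initially with no edges. Call a vertex \emph{open} if its degree is less than $\Delta$, and let $H$ be $G$ together with a clique on the open vertices.
\begin{itemize}
\item For a query within $V$, if the two points have distance less than $C$ in $H$, answer that distance and add the edges of a shortest path to $G$. Otherwise answer $C$.
\item For a query involving $S$, answer $C-\frac12$ if one of the two points is reserved and has appeared in fewer than $\Delta$ earlier queries. Otherwise answer $C$.
\end{itemize}
A shortest path in $H$ has at most two open vertices, so each query adds at most one edge to $G$, and that edge joins open vertices. Hence $H$ never gains an edge, $G$ has maximum degree at most $\Delta$, and fewer than $\delta n$ vertices ever cease to be open. A ball of integer radius $k$ in $G$ has at most $2\Delta^k$ vertices.

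\emph{The metric.} By averaging, some $y\in S$ appears in fewer than $\Delta$ queries, all of which were answered $C-\frac12$. Let $T$ be the set of vertices that are open at the end and have $G$-distance at least $C-1$ from every vertex of $V$ queried with $y$. Then
\[
|T|\ge n-\lceil\delta n\rceil-\delta n-\Delta\cdot2\Delta^{C-2}\ge(1-5\delta)n\ge\alpha n.
\]
Take the shortest-path metric generated by the following edges: those of $G$, with length $1$; those from $y$ to $T$, with length $\frac12$; the queries answered $C-\frac12$, with that length; and all pairs, with length $C$.

Every answer is the length of some path. Suppose a queried pair were joined by a simple path shorter than its answer. This path has length less than $C$, so an edge of length $C-\frac12$ could only be the whole path, in which case it would equal the answer. The path therefore uses only edges of $G$ and edges from $y$ to $T$, and its ends lie in $V\cup\{y\}$. If one end is $y$, its length is at least $\frac12+(C-1)$, which is the answer. If both ends are in $V$, replace any passage through $y$ by a clique edge. This gives a path of the same length in the final $H$, and hence in $H$ at the time of the query. Both cases are contradictions, so the metric agrees with all the answers.

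\emph{The output.} The ball $B(y,\frac12)$ contains $T$, so the promise holds with $r=\frac12$. All distances from $z$ were queried. If $z\in V$, at most $2\Delta^{C-1}$ points of $V$ are at distance less than $C$ from $z$. If $z\in S$, at most $\Delta$ are. Including $S$, this gives at most $3\delta n+1<\alpha n$ points. So any ball around $z$ with $\alpha n$ points has radius at least $C=2Cr$.
\end{proof}

\end{document}
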